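\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\INV}{INV}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\z}{\mathbf z}

\title{An enumeration of groups with abelian Sylow subgroups by group invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite groups, A-groups, Cubefree order, Enumeration}
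\subjclass{20D60, 20D20}

\begin{document}

\begin{abstract}
We prove that there are fewer than $n^{\mu}$ groups of order $n>1$ with abelian Sylow subgroups, where $\mu$ is the largest exponent in the prime factorization of $n$. The exponent is optimal for every $\mu$. The case $\mu=2$ proves the conjecture of Blackburn, Neumann and Venkataraman that there are fewer than $n^2$ groups of cubefree order $n$. The proof counts the values of a complete isomorphism invariant, which is read from a lexicographically minimal decomposition of the group.
\end{abstract}

\maketitle

\section{Introduction}

Counting the finite groups of a given order involves two questions: how many Sylow subgroups are available, and in how many ways they can be assembled. The second question appears in its purest form for \emph{A-groups}, the finite groups whose Sylow subgroups are all abelian. Let $f(n)$ and $f_A(n)$ be the numbers of isomorphism classes of groups and of A-groups of order $n$. Let $\mu(n)$ be the largest exponent in the prime factorization of $n$. If $n$ is cubefree, that is $\mu(n)\le 2$, then $f(n)=f_A(n)$.

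The groups of squarefree order are metacyclic and were counted by H\"older \cite{Hol}. For these orders Murty and Murty proved that $f(n)\le \varphi(n)$ \cite{MM}, and Erd\H{o}s, Murty and Murty showed that the exponent $1$ cannot be lowered \cite{EMM}. For arbitrary $n$, with $\mu=\mu(n)$, McIver and Neumann obtained $f(n)\le n^{\mu^2+\mu+2}$ \cite{MN}. Pyber proved that at most $n^{75\mu+16}$ groups of order $n$ have prescribed Sylow subgroups \cite{Pyb}, and Venkataraman proved that there are at most $n^{7\mu+6}$ solvable A-groups of order $n$ \cite{Ven97}.

Two problems on the true size of these functions are recorded by Blackburn, Neumann and Venkataraman \cite[Chapters 21 and 22]{BNV}; see also the survey \cite{Ven19}. The first is the conjecture that $f(n)<n^2$ for cubefree $n>1$. The second asks for the value of
$$\alpha=\limsup_{n\to\infty}\frac{\log f_A(n)}{\mu(n)\log n}.$$
Bounds for solvable groups of cubefree order appear in \cite{KV}. The closest work on the conjecture is that of Dietrich and Jefferies \cite{DJ}, who give an exact formula for $f(n)$ for cubefree $n$ and derive asymptotic estimates. As far as we know, the best general estimate for cubefree $n$ is their $f(n)\le n^{2+o(1)}$, in which the exponent $2$ is optimal.

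The aim of this paper is to solve both problems. Our first result needs no solvability hypothesis and has no error term.

\begin{maintheorem}\label{Bound}
For every integer $n>1$ we have $f_A(n)<n^{\mu(n)}$.
\end{maintheorem}

For cubefree orders this gives the conjecture, and the proof gives a little more.

\begin{maintheorem}\label{Cubefree}
If $n>1$ is cubefree then $f(n)<n^2$. Moreover, $f(n)/n^2\to 0$ as $n\to\infty$ through cubefree integers.
\end{maintheorem}

Our last result shows that the exponent in Theorem~\ref{Bound} is optimal for each value of $\mu(n)$. Its lower bound extends those of \cite{EMM} and \cite{DJ} for $\mu=1$ and $\mu=2$.

\begin{maintheorem}\label{Sharp}
For every $\mu\ge 1$,
$$\limsup_{n\to\infty,\ \mu(n)=\mu}\frac{\log f_A(n)}{\log n}=\mu.$$
Moreover, $\alpha=1$. Both statements remain true if only solvable, or only metabelian, A-groups are counted.
\end{maintheorem}

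Our use of an invariant analyzed prime by prime follows the classification of the finite metacyclic groups by Garc\'ia-Bl\'azquez and del R\'io \cite{GdR}. They select a factorization whose parameters are lexicographically minimal, detect minimality by elementary changes of the factorization, and read from it a complete invariant whose values can be analyzed prime by prime.

We do something similar with the ways of building an A-group by successive extensions. Each of them is recorded as a word. An exchange argument shows that the minimal word of a group can be recovered from the \emph{multiset} of its letters. So we do not have to record the order in which the primes act on one another, and the number of invariants is bounded by a product over the primes. The main term of each factor comes from linear actions with metacyclic image. We count these by recovering the cyclic kernel from the commutator subgroup, in the spirit of \cite[Lemma 3.1]{GdR}. The description of A-groups by iterated extensions is classical \cite{Tau,Bro}, as is the use of primitive linear groups in enumeration \cite{Pyb,Ven97}.

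In Section~\ref{SectionNotation} we fix the notation and state the known results that we use. In Section~\ref{SectionWords} we define the invariant and prove that it determines the group. In Section~\ref{SectionCounting} we bound the number of letters of each type. The main results are proved in Section~\ref{SectionProofs}.

\section{Notation and preliminaries}\label{SectionNotation}

All groups are finite. We write $G'$, $Z(G)$ and $F(G)$ for the commutator subgroup, the center and the Fitting subgroup of $G$. The fibre product of two groups mapping onto $H$ is denoted $G_1\times_H G_2$. For a positive integer $n$ and a prime $\ell$, we write $n_\ell$ for the largest power of $\ell$ dividing $n$, $\rad(n)$ for the product of the primes dividing $n$, and $\sigma(n)$ for the sum of the divisors of $n$.

An $\F_pG$-module $V$ is \emph{coprime} if $p$ does not divide $[G:C_G(V)]$. A simple module is \emph{primitive} if it is not induced from a proper subgroup. By Clifford's Theorem, the restriction of a primitive module to a normal subgroup is homogeneous.

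Subgroups and quotients of A-groups are A-groups. We use the following known facts.

\begin{enumerate}
\item[(F1)] If $G$ is an A-group then $G'\cap Z(G)=1$ \cite[VI.14.3]{Hup}.

\item[(F2)] Let $H$ be a $p'$-group. Every finite abelian $p$-group on which $H$ acts is a direct sum of $H$-invariant homocyclic subgroups $U$ with $U/pU$ simple. For each simple $\F_pH$-module $V$ and each $k\ge 1$ there is, up to $H$-isomorphism, exactly one such $U$ of exponent $p^k$ with $U/pU\cong V$. (The group ring of $H$ over the $p$-adic integers is a product of matrix rings over unramified extensions.)

\item[(F3)] The non-abelian simple A-groups are $\PSL_2(2^a)$ with $a\ge 3$, $\PSL_2(q)$ with $3<q\equiv\pm3 \bmod 8$, and $J_1$ \cite{Wal,Bro}.

\item[(F4)] A primitive permutation group of degree $m\ge 4$ can be generated by $\lfloor\log_2 m\rfloor$ elements \cite[Theorem 1.1]{HR}.
\end{enumerate}

Fact (F4) depends on the classification of the finite simple groups. It is needed only when $\mu(n)\ge 5$.

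To each group $S$ in (F3) we attach a prime $p(S)$ and an exponent $a(S)$. For $S=\PSL_2(p^a)$, written as in (F3), these are $p$ and $a$. For $J_1$ they are $19$ and $1$. Then $p(S)^{a(S)}$ divides $|S|$, and $a(S)\ge 3$ if $p(S)\le 3$. Each pair $(p,a)$ is attached to at most one group, except for $(19,1)$, which is attached to two. Let $\deg(S)$ be the least degree of a non-trivial irreducible complex character of $S$.

\begin{lemma}\label{Simple}
Let $S$ be a non-abelian simple A-group.
\begin{enumerate}
\item $12$ divides $|S|$, $\deg(S)\ge 3$, and $|\Aut(S^t)|\le 5^{\deg(S)^t}$ for every $t\ge 1$.
\item $\Out(S)$ has a cyclic subgroup of order $a(S)$ which contains $X/S$ for every A-group $X$ with $S\le X\le\Aut(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard data on these groups \cite{Atlas}. Let $c=\deg(S)$.

(1) For $J_1$ we have $c=56$ and $|\Aut(S)|=|S|=175560$. For $\PSL_2(q)$ with $q=p^a$ we have $12\mid |S|$, $c\ge (q-1)/2$ and $|\Aut(S)|=aq(q^2-1)$. For $q=5,8,11,13$ the values of $c$ are $3,7,5,7$ and those of $|\Aut(S)|$ are $120$, $1512$, $1320$, $2184$. For $q\ge 16$ we have $q^4\le 5^{(q-1)/2}$. This proves the case $t=1$. For $t\ge 2$, induction gives
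$$|\Aut(S^t)|=t\,|\Aut(S)|\,|\Aut(S^{t-1})|\le 5^{3c^{t-1}}\le 5^{c^t}.$$

(2) If $S=J_1$ or $q$ is even then $\Out(S)$ is cyclic of order $a(S)$. If $q\equiv\pm 3\bmod 8$ then $a$ is odd and $\Out(S)\cong C_2\times C_a$. The subgroup of order $2$ corresponds to $\PGL_2(q)$, whose Sylow $2$-subgroups are not abelian. Hence $X/S\le C_a$.
\end{proof}

\begin{lemma}\label{Split}
Let $G$ be an A-group without non-abelian minimal normal subgroups.
\begin{enumerate}
\item $F(G)$ is abelian and $C_G(F(G))=F(G)$.
\item If $G\ne 1$ then $G=U\rtimes H$, where $U$ is a non-trivial homocyclic $p$-group, $H$ acts on $U$ through a $p'$-group, and $U/pU$ is a simple $\F_pH$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $F=F(G)$. A nilpotent A-group is abelian. By (F1) every component of $G$ is simple, so by hypothesis there are none. Thus $F$ is the generalized Fitting subgroup of $G$, and it contains its centralizer.

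(2) A normal $p$-subgroup of $G$ is centralized by every Sylow $p$-subgroup, so $G$ acts on it through a $p'$-group. By (F2), it therefore suffices to find a non-trivial complemented abelian normal subgroup $V$. Indeed, we can then take for $U$ a summand of $V$ and add the other summands to the complement.

If $G=F$ we take $V=G$. Otherwise let $K/F$ be a minimal normal subgroup of $G/F$, and let $\pi$ be the set of primes dividing its order. If $p\in\pi$ then $C_K(F_p)$ is normal in $G$, contains $F$ and has index prime to $p$ in $K$. So it equals $K$. Hence $F_\pi\le Z(K)$, and $V=[F_{\pi'},K]$ is non-trivial by (1).

By the Schur--Zassenhaus Theorem, $F_{\pi'}$ has a complement $B$ in $K$, unique up to conjugacy. Coprime action gives $F_{\pi'}=V\times C_{F_{\pi'}}(B)$. By the Frattini argument $G=F_{\pi'}N_G(B)=VN_G(B)$. Finally, $V\cap N_G(B)=C_V(B)=1$.
\end{proof}

\section{Minimal words}\label{SectionWords}

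We consider two kinds of \emph{types}. Each type $\tau$ belongs to a prime and has a weight $w_\tau$. For every group $H$ we define a finite set $E_\tau(H)$, and for every $x\in E_\tau(H)$ a group $H[x]$ with an epimorphism $H[x]\to H$.

\begin{itemize}
\item An \emph{abelian type} is a triple $\tau=(p,d,k)$ with $p$ prime and $d,k\ge 1$. It belongs to $p$ and has weight $dk$. The set $E_\tau(H)$ consists of the isomorphism classes of simple coprime $\F_pH$-modules of dimension $d$. We put $H[x]=U\rtimes H$, where $U$ is the homocyclic module of exponent $p^k$ with $U/pU\cong x$ given by (F2) for the group $H/C_H(x)$.

\item A \emph{non-abelian type} is a pair $\tau=(S,t)$ with $S$ as in (F3) and $t\ge 1$. It belongs to $p(S)$ and has weight $a(S)t$. Consider the homomorphisms $\phi:H\to\Out(S^t)$ such that $\phi(H)$ is transitive on the $t$ simple factors and the preimage of $\phi(H)$ in $\Aut(S^t)$ is an A-group. The set $E_\tau(H)$ consists of their classes under conjugation in $\Out(S^t)$. If $x$ is the class of $\phi$ then $H[x]$ is the group of pairs $(\beta,h)\in\Aut(S^t)\times H$ such that $\beta$ maps to $\phi(h)$.
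\end{itemize}

In both cases $H[x]$ is well defined up to isomorphism over $H$. If $\tau$ belongs to $p$ then $p^{w_\tau}$ divides the order of the kernel of $H[x]\to H$. An epimorphism $G\to H$ is an \emph{elementary extension} if $G$ is isomorphic over $H$ to some $H[x]$.

An epimorphism $\pi:K\to H$ induces by inflation an injective map $\pi^*:E_\tau(H)\to E_\tau(K)$. Directly from the definitions,
\begin{equation}\label{Pullback}
K[\pi^*x]\cong K\times_H H[x]\quad\text{over } K.
\end{equation}

\begin{lemma}\label{Tower}
Every A-group is obtained from the trivial group by a sequence of elementary extensions.
\end{lemma}

\begin{proof}
Let $G\ne 1$ be an A-group. Suppose that $G$ has a non-abelian minimal normal subgroup $N\cong S^t$. As $Z(N)=1$, the group $G$ is the fibre product of $\Aut(N)$ and $G/N$ over $\Out(N)$. Moreover, $G$ is transitive on the factors of $N$, and $G/C_G(N)$ is an A-group. So $G\to G/N$ is elementary. If there is no such $N$ then Lemma~\ref{Split} provides an elementary extension $G\to G/U$. In both cases we finish by induction on $|G|$.
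\end{proof}

A \emph{letter} is a pair $(\tau,i)$ formed by a type and a positive integer. Its prime and its weight are those of $\tau$. We fix a total order on the set of letters.

We now define recursively certain sequences of letters, called \emph{words}. To each word $\z$ we attach a group $G_\z$ and, for every type $\tau$, a numbering of $E_\tau(G_\z)$ by $1,\dots,|E_\tau(G_\z)|$.
\begin{itemize}
\item The empty sequence is a word. Its group is trivial and its numberings are arbitrary.
\item A letter $z=(\tau,i)$ is \emph{available} at the word $\z$ if $i\le |E_\tau(G_\z)|$. In that case $\z z$ is a word and $G_{\z z}=G_\z[x]$, where $x$ is the $i$-th element of $E_\tau(G_\z)$. For every type $\tau'$ we number $E_{\tau'}(G_{\z z})$ so that \emph{the elements inflated from $G_\z$ keep their numbers}.
\end{itemize}
All these choices are made once and for all.

We call $\z$ a \emph{word of $G$} if $G_\z\cong G$. If $G$ is obtained from $G_\z$ by a sequence of elementary extensions then, by induction on their number, $G$ has a word beginning with $\z$. In particular, every A-group $G$ has a word. It has only finitely many, because their length is at most $\log_2|G|$ and only finitely many types can occur in them. No word of $G$ is a proper initial segment of another word of $G$.

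\begin{definition}
The \emph{minimal word} of an A-group $G$ is its least word in the lexicographical order. We denote by $\INV(G)$ the multiset of the letters of the minimal word of $G$.
\end{definition}

The next lemma is the exchange property on which the count rests.

\begin{lemma}\label{Exchange}
Let $z_1\cdots z_s$ be the minimal word of $G$, and let $i<j\le s$. If $z_j$ is available at $z_1\cdots z_{i-1}$ then $z_i\le z_j$.
\end{lemma}

\begin{proof}
Write $G_r=G_{z_1\cdots z_r}$ and $H=G_{i-1}$. Let $x\in E_\tau(H)$ be the element named by $z_j$ at $z_1\cdots z_{i-1}$. Inflation preserves numbers, so at $z_1\cdots z_{j-1}$ the letter $z_j$ names the inflation of $x$ to $G_{j-1}$. Put
$$K_r=G_r\times_H H[x]\qquad (i-1\le r\le j-1).$$
Then $K_{i-1}\cong H[x]$, and $K_{j-1}\cong G_j$ by \eqref{Pullback}. For $i\le r\le j-1$ we have $K_r\cong K_{r-1}\times_{G_{r-1}}G_r$, so $K_r\to K_{r-1}$ is elementary, again by \eqref{Pullback}. Thus $G_j$, and hence $G$, is obtained from $H[x]$ by elementary extensions. So $G$ has a word beginning with $z_1\cdots z_{i-1}z_j$, and minimality gives $z_i\le z_j$.
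\end{proof}

\begin{algorithm}\label{Decode}
{\sc Input}: The multiset $I=\INV(G)$ of an A-group $G$.

{\sc Output}: The minimal word of $G$.
\begin{enumerate}
\item $\z:=$ the empty word.
\item While $I$ is not empty, let $z$ be the least letter of $I$ available at $\z$, set $\z:=\z z$ and remove one copy of $z$ from $I$.
\item Return $\z$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{Invariant}
Two A-groups $G$ and $H$ are isomorphic if and only if $\INV(G)=\INV(H)$.
\end{theorem}

\begin{proof}
Isomorphic groups have the same words. For the converse it suffices to show that Algorithm~\ref{Decode} is correct. Let $z_1\cdots z_s$ be the minimal word of $G$, and suppose that the algorithm has reached $\z=z_1\cdots z_{i-1}$. The remaining letters are $z_i,\dots,z_s$. The letter $z_i$ is available at $\z$, and by Lemma~\ref{Exchange} no smaller remaining letter is. So the algorithm selects $z_i$.
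\end{proof}

\section{Counting elementary extensions}\label{SectionCounting}

In this section $n>1$ is fixed, $\mu=\mu(n)$, and $\A$ is the class of A-groups of order dividing $n$. This class is closed under subgroups and quotients. By Lemma~\ref{Simple}, a chief series of $G\in\A$ has at most $\mu/2$ non-abelian factors. By the Jordan--H\"older Theorem it follows that
\begin{equation}\label{Chief}
\text{at most $\mu/2$ subgroups of $G$ are centralizers of non-abelian chief factors.}
\end{equation}

We start with the subgroups of small index.

\begin{lemma}\label{Subgroups}
If $G\in\A$ and $m\le\mu$ then $G$ has at most $2^{(m-1)\mu}$ conjugacy classes of subgroups of index $m$.
\end{lemma}

\begin{proof}
We may assume that $m\ge 2$. We first count the classes of maximal subgroups $M$ of index $m$. Let $C$ be the core of $M$, so that $X=G/C$ is primitive of degree $m$.

\textbf{Case 1}. $X$ has an abelian minimal normal subgroup $V$.

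Then $m=|V|$ is a power of a prime $\ell$, and $V=C_X(V)$ is the unique minimal normal subgroup of $X$. As $X$ is an A-group, $V$ is its Sylow $\ell$-subgroup. The complements of $V$ are conjugate, so $C$ determines the class of $M$.

Fix a Sylow $\ell$-subgroup $P$ of $G$. Let $C_1$ and $C_2$ be different cores arising in this case, say with $C_1\not\le C_2$. Then $C_1C_2/C_2$ contains $PC_2/C_2$, and hence $P=(P\cap C_1)(P\cap C_2)$. So no non-trivial linear character of $P$ is trivial on both $P\cap C_1$ and $P\cap C_2$. Each $P/(P\cap C_i)$ has $m-1$ non-trivial linear characters. Therefore the number of classes is at most
$$\frac{|P|-1}{m-1}\le\frac{m^\mu}{m-1}.$$
This proves the lemma for $m=2$. If $m\ge 3$ then $m\le\frac34 2^{m-1}$ and $\mu\ge 3$, so this number is at most $\frac14 2^{(m-1)\mu}$.

\textbf{Case 2}. $X$ has no abelian minimal normal subgroup.

Then $\mu\ge m\ge 5$. The socle of $X$ is a product of at most two minimal normal subgroups and has trivial centralizer. By \eqref{Chief} there are at most $\mu^2/4$ possibilities for $C$.

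Fix $C$ and let $g=\lfloor\log_2m\rfloor$. By (F4) there are at most $(m!)^g$ homomorphisms $X\to\Sym(m)$. A non-cyclic primitive group has trivial centralizer in $\Sym(m)$, so $X$ has at most $(m!)^{g-1}$ inequivalent faithful primitive actions of degree $m$. Now $m!\le m^\mu$, $(g-1)\log_2m\le m-2$ and $\mu^2\le 2^\mu$. Hence this case contributes at most $\frac14 2^{\mu}2^{(m-2)\mu}=\frac14 2^{(m-1)\mu}$ classes.

\smallskip
We finish by induction on $m\ge 3$. A non-maximal subgroup of index $m$ has index $v$ in a maximal subgroup of index $u$, where $uv=m$ and $u,v\ge 2$. For each such pair, induction gives at most $2^{(u-1)\mu}2^{(v-1)\mu}\le 2^{(m-2)\mu}$ classes. The total is at most $2^{(m-1)\mu}(\frac12+m2^{-\mu})\le 2^{(m-1)\mu}$.
\end{proof}

For a type $\tau$ we set $N_\tau=\max\{|E_\tau(H)| : H\in\A\}$.

\begin{lemma}\label{NonAbelian}
If $\tau=(S,t)$ with $t\le\mu$ then $N_\tau\le (a(S)2^{t-1})^\mu$.
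\end{lemma}

\begin{proof}
We have $\Out(S^t)=\Out(S)\wr\Sym(t)$. A homomorphism from $H$ to this group which is transitive on the factors is induced from the stabilizer $K$ of a factor. So it is determined up to conjugacy by $K$ and the associated homomorphism $K\to\Out(S)$. Changing the factor replaces $K$ by any of its conjugates, so Lemma~\ref{Subgroups} leaves at most $2^{(t-1)\mu}$ choices for $K$. By Lemma~\ref{Simple}(2), the image of $K$ lies in a fixed cyclic group of order $a=a(S)$. Finally, $|\Hom(K,C_a)|\le\prod_{\ell\mid a}n_\ell\le a^\mu$.
\end{proof}

In the remainder of the section $p$ is a prime, and we fix the following notation:
\begin{eqnarray*}
Q&=&p^\mu,\\
h_d&=&\text{product of the $n_\ell$ over the primes $\ell$ dividing $p^d-1$},\\
R_d&=&\text{maximum number of simple coprime $\F_pG$-modules of dimension $d$},\\
T_d&=&\text{maximum number of primitive coprime $\F_pG$-modules of dimension $d$}.
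\end{eqnarray*}
The maxima are taken over $G\in\A$, and modules are counted up to isomorphism. Thus $N_{(p,d,k)}=R_d$ and
$$h_d\le\rad(p^d-1)^\mu<Q^d.$$
The next lemma provides the main term.

\begin{lemma}\label{Metacyclic}
Let $G\in\A$. There are at most $h_d/d$ primitive $\F_pG$-modules $V$ of dimension $d$ such that $G/C_G(V)$ has no non-abelian minimal normal subgroup.
\end{lemma}

\begin{proof}
Let $V$ be such a module, let $L$ be the image of $G$ in $\mathrm{GL}(V)$, and let $C=F(L)$. By Lemma~\ref{Split}, $C$ is abelian and self-centralizing. As $V$ is homogeneous over $C$, the $\F_p$-span of $C$ is a field $E$. So $C$ is cyclic, $L$ acts $E$-semilinearly, and $L/C$ embeds in the cyclic group $\Aut(E)$. In particular, $L$ is metacyclic.

\smallskip
\noindent\textbf{Claim 1}. $\dim_EV=1$ and $C=C_L(L')$.

The first assertion is well known, but we recall the argument. Let $g$ generate $L$ modulo $C$, and let $r=[L:C]$. Then $g^r$ lies in the subfield of $E$ fixed by $g$. The norm onto this subfield is surjective, so $(ug)^r=1$ for some $u\in E^*$. By Galois descent, $ug$ fixes a vector $v\ne 0$. Then $Ev$ is $L$-invariant and hence equals $V$.

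For the second assertion, $L'\le C$ gives $C\le C_L(L')$. Conversely, $C_L(L')$ is normal in $L$ and nilpotent of class at most $2$, so it lies in $C$. This proves Claim 1.

\smallskip
Let $K$ be the preimage of $C$ in $G$. Each of the $d$ isomorphisms $E\to\F_{p^d}$ turns the action of $K$ into a homomorphism $\lambda:K\to\F_{p^d}^*$. These $d$ homomorphisms are distinct because $C$ spans $E$. We call the resulting pairs $(K,\lambda)$ the \emph{pairs of $V$}. By Claim 1,
\begin{equation}\label{Kernel}
G'\le K=\{g\in G : \lambda(gyg^{-1})=\lambda(y)\text{ for every } y\in G'\}.
\end{equation}

\noindent\textbf{Claim 2}. $V$ is determined up to isomorphism by any one of its pairs.

Identify $V$ with $\F_{p^d}$ so that $K$ acts through $\lambda$. Then $g\in G$ acts semilinearly with respect to the field automorphism $\theta(g)$ which sends $\lambda(y)$ to $\lambda(gyg^{-1})$ for $y\in K$. Thus $\theta$ depends only on the pair, and its kernel is $K$. If $\rho$ and $\rho'$ are two actions with this pair then $\rho'(g)=u(g)\rho(g)$, where $u$ is a $1$-cocycle of $G/K\cong\theta(G)$ with values in $\F_{p^d}^*$. By Hilbert's Theorem 90, $u$ is a coboundary, so $\rho$ and $\rho'$ are conjugate. This proves Claim 2.

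\smallskip
It remains to show that there are at most $h_d$ pairs altogether. Fix a Sylow $\ell$-subgroup $P_\ell$ of $G$ for each prime $\ell$. Given a pair $(K,\lambda)$ and a prime $\ell\mid p^d-1$, extend the restriction of $\lambda$ to $P_\ell\cap K$ to a homomorphism $\chi_\ell:P_\ell\to\overline{\F}_p^{\,*}$. This is possible because $P_\ell$ is abelian. There are at most $h_d$ families $(\chi_\ell)$.

We show that the family determines the pair. If $\ell\nmid p^d-1$ then $\lambda$ is trivial on $P_\ell\cap K$. Every normal subgroup of $G$ is generated by its intersections with the $P_\ell$. So the family determines $\lambda$ on $G'$. By \eqref{Kernel} it then determines $K$, and hence it determines $\lambda$ on $K$.
\end{proof}

\begin{lemma}\label{Primitive}
If $p\le 3$ or $d\le 2$ then $dT_d\le h_d$. In every case,
$$dT_d\le h_d+\frac{\mu}{2}\,5^d\sum_{j\le d/3}jR_j.$$
\end{lemma}

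\begin{proof}
Let $G\in\A$, and let $V$ be a primitive coprime module of dimension $d$ not covered by Lemma~\ref{Metacyclic}. Then $G/C_G(V)$ has a minimal normal subgroup $N\cong S^t$ with $S$ non-abelian. Since $p\nmid|S|$, we have $p\ge 5$. Let $D$ be the centralizer in $G$ of the chief factor $N$.

The restriction of $V$ to $N$ is a multiple of a faithful simple module $U$. Let $E=\End_N(U)$ and $c=\dim_EU$. As $p\nmid|N|$, the number $c$ is the degree of a faithful irreducible complex character of $N$. So $d\ge c\ge\deg(S)^t\ge 3$, and Lemma~\ref{Simple} gives
$$[G:D]\le|\Aut(N)|\le 5^d.$$
Moreover, $V\cong U\otimes_E\Hom_N(U,V)$, so as a $D$-module $V$ is a direct sum of $c$ copies of $\Hom_N(U,V)$. Hence $V$ has a simple $D$-submodule $W$ of some dimension $j\le d/3$, and $W$ is coprime.

Now $V$ is a quotient of the module induced from $W$, which has dimension at most $j5^d$. So each pair $(D,W)$ accounts for at most $j5^d/d$ modules $V$. By \eqref{Chief} there are at most $\mu/2$ choices for $D$, and for each $D$ and $j$ there are at most $R_j$ choices for $W$.
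\end{proof}

\begin{proposition}\label{Modules}
We have $R_1\le h_1\le (p-1)^\mu$. Moreover, there are $\varepsilon_1,\dots,\varepsilon_\mu\ge 0$ such that $dR_d\le h_d+\varepsilon_dQ^d$ for every $d\le\mu$ and
\begin{equation}\label{Epsilon}
\sum_{d\le\mu}\varepsilon_d\le
\begin{cases}0.14,&\text{if } p=2;\\ 0.49,&\text{if } p=3;\\ 0.28,&\text{if } p\ge 5.\end{cases}
\end{equation}
In particular, $dR_d\le 2Q^d$ for every $d\le\mu$.
\end{proposition}

\begin{proof}
The first assertion follows from Lemma~\ref{Primitive}, as $R_1=T_1$. For $d\le\mu$ let $\beta_d=2\mu\,5^{-d\mu/3}$ if $p\ge 5$ and $d\ge 3$, and let $\beta_d=0$ otherwise. For $m\ge 2$ let
$$\gamma(m,j)=\begin{cases}
0,&\text{if } j=1 \text{ and } p=2;\\
m\left(2^{m-1}(p-1)/p^m\right)^m,&\text{if } j=1\text{ and } p\ge 3;\\
1.06\,m\,(2/p^j)^{(m-1)mj},&\text{if } j\ge 2.
\end{cases}$$
We take $\varepsilon_d=\beta_d+\sum_{mj=d,\,m\ge 2}\gamma(m,j)$.

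We first check \eqref{Epsilon}. If some $\beta_d$ is non-zero then $\mu\ge 3$ and $\sum_d\beta_d\le\frac54\cdot 2\mu\,5^{-\mu}\le 0.06$. The numbers $\gamma(m,j)$ decrease with $p$ for $p\ge 3$. Their sums over all $m\ge 2$ and $j\ge 1$ are
\begin{align*}
p=2:&\quad 1.06\,(2\cdot 2^{-4}+3\cdot 2^{-12}+2\cdot 2^{-12}+\cdots)<0.14,\\
p=3:&\quad \bigl(2(\tfrac23)^4+3(\tfrac23)^9+4(\tfrac23)^{16}+\cdots\bigr)+1.06\,\bigl(2(\tfrac29)^4+\cdots\bigr)<0.49,\\
p=5:&\quad \bigl(2(\tfrac{8}{25})^2+3(\tfrac{16}{125})^3+\cdots\bigr)+1.06\,\bigl(2(\tfrac2{25})^4+\cdots\bigr)<0.22.
\end{align*}
This proves \eqref{Epsilon}.

We now prove the bound for $R_d$ by induction on $d$. By the induction hypothesis, $\sum_{j\le d/3}jR_j\le 4Q^{d/3}$. If $p\ge 5$ and $d\ge 3$ then $5^d\le 5^{d\mu/3}\le Q^{d/3}$. So Lemma~\ref{Primitive} gives, in all cases,
\begin{equation}\label{Td}
dT_d\le h_d+\beta_dQ^d\le 1.06\,Q^d.
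\end{equation}
The same holds in every smaller dimension.

A simple coprime module of dimension $d$ which is not primitive is induced from a primitive coprime module of dimension $j$ of a subgroup of index $m\ge 2$, where $mj=d$. Here $p^j>2$, since a permutation module of dimension $m\ge 2$ is not simple. By Lemma~\ref{Subgroups},
\begin{equation}\label{Induced}
R_d\le T_d+\sum_{mj=d,\ m\ge 2,\ p^j>2}2^{(m-1)\mu}\,T_j.
\end{equation}
After multiplication by $d/Q^d$, the term indexed by $(m,j)$ becomes
$$m\left(\frac{2}{p^j}\right)^{(m-1)\mu}\frac{jT_j}{Q^j}.$$
Use $T_1\le(p-1)^\mu$ if $j=1$, and \eqref{Td} if $j\ge 2$. Since $\mu\ge mj$, this term is at most $\gamma(m,j)$. Hence $dR_d\le h_d+\varepsilon_dQ^d$.
\end{proof}

\section{Proofs of the main results}\label{SectionProofs}

\begin{proof}[Proof of Theorem~\ref{Bound}]
Write $n=\prod_pp^{e_p}$ and keep the notation of Section~\ref{SectionCounting}. Let $G$ be an A-group of order $n$. The groups attached to the initial segments of its minimal word are quotients of $G$, so they lie in $\A$. Hence every letter $(\tau,i)$ of $\INV(G)$ satisfies $i\le N_\tau$. Moreover, the letters of $\INV(G)$ belonging to $p$ have total weight at most $e_p$.

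Suppose first that $\mu=1$. Then non-abelian types do not occur, and $\INV(G)$ consists of one letter of type $(p,1,1)$ for each $p\mid n$. As $R_1\le p-1$, Theorem~\ref{Invariant} gives the known bound $f_A(n)\le\varphi(n)<n$.

From now on let $\mu\ge 2$. For a prime $p$ define $b_e=b_e(p)$ by
\begin{equation}\label{Series}
\sum_{e\ge 0}b_eX^e=\frac1{1-X}\prod_\tau(1-X^{w_\tau})^{-N_\tau},
\end{equation}
where $\tau$ runs over the types of weight at most $\mu$ belonging to $p$. For $e\le\mu$, the coefficient $b_e$ counts the multisets of total weight at most $e$ formed by letters $(\tau,i)$ belonging to $p$ with $i\le N_\tau$. By Theorem~\ref{Invariant},
\begin{equation}\label{Product}
f_A(n)\le\prod_{p\mid n}b_{e_p}(p).
\end{equation}
So it suffices to prove that $b_e<Q^e$ for $1\le e\le\mu$. We use induction on $e$.

There are at most two non-abelian types of weight $1$ belonging to $p$, and none if $p\le 3$. Each has $N_\tau\le 1$ by Lemma~\ref{NonAbelian}. Therefore
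\begin{equation}\label{b1}
b_1\le h_1+1\ \text{ if } p\le 3,\qquad b_1\le h_1+3\ \text{ if } p\ge 5.
\end{equation}
As $Q-h_1\ge p^\mu-(p-1)^\mu\ge 2p-1$, we get $b_1<Q$.

Let $2\le e\le\mu$. Taking the logarithmic derivative of \eqref{Series} gives $eb_e=\sum_{j=1}^ec_jb_{e-j}$, where
$$c_j=1+\sum_{w_\tau\mid j}w_\tau N_\tau
=jR_j+1+\sum_{di=j,\ i\ge 2}\sigma(i)\,dR_d+\sum_{\substack{\tau\text{ non-abelian}\\ w_\tau\mid j}}w_\tau N_\tau.$$
By the induction hypothesis and Proposition~\ref{Modules},
\begin{equation}\label{Average}
\frac{eb_e}{Q^e}\le\sum_{j=1}^e\frac{c_j}{Q^j}\le e-\delta+\sum_{d\le\mu}\varepsilon_d+\frac1{Q-1}+\Sigma_1+\Sigma_2,
\end{equation}
where
$$\delta=2-\frac{h_1}{Q}-\frac{h_2}{Q^2},\qquad
\Sigma_1=\sum_{di\le\mu,\ i\ge 2}\frac{\sigma(i)\,dR_d}{Q^{di}},\qquad
\Sigma_2=\sum_{\tau\text{ non-abelian}}\frac{w_\tau N_\tau}{Q^{w_\tau}-1}.$$
We estimate these three quantities.

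For $\delta$ we use $h_d\le\rad(p^d-1)^\mu$ and $\mu\ge 2$. If $p=2$ then $\delta\ge 2-\frac14-\frac9{16}$. If $p=3$ then $\delta\ge 2-\frac49-\frac4{81}$. If $p\ge 5$ then $8\mid p^2-1$, so $\rad(p^2-1)<p^2/4$ and $\delta\ge\frac{15}{16}$.

For $\Sigma_1$ we use $R_1\le(p-1)^\mu$ and $(p-1)/p^i\le 2^{-i}$ when $d=1$. When $d\ge 2$ we use $dR_d\le 2Q^d$ and $Q\ge 2^{di}$. This gives
$$\Sigma_1\le\sum_{i\ge 2}\sigma(i)2^{-i^2}+2\sum_{d,i\ge 2}\sigma(i)2^{-d^2i(i-1)}<0.196+0.024=0.22.$$

For $\Sigma_2$ we use Lemma~\ref{NonAbelian}. Let $\tau=(S,t)$ have weight $w=at\le\mu$, where $a=a(S)$. If $p\le 3$ then $a\ge 3$. So there are at most $w/3$ such types of weight $w$, and $N_\tau/Q^w\le(a2^{t-1}/2^{at})^\mu\le(3/8)^w$. Also $Q^w\ge 512$. Thus
$$\Sigma_2\le\frac{512}{511}\sum_{w\ge 3}\frac{w^2}{3}\left(\frac38\right)^w=\frac{512}{511}\cdot 0.3915<0.40.$$
If $p\ge 5$ then there are at most $2w$ such types of weight $w$, and $a2^{t-1}\le 2^{w-1}$. Also $Q\ge 25$. Thus
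$$\Sigma_2\le\frac{25}{24}\sum_{w\ge 1}2w^2\left(\frac{2^{w-1}}{5^w}\right)^{\max(2,w)}<\frac{25}{24}\cdot 0.132<0.14.$$

The table collects the upper bounds for the four error terms in \eqref{Average}, their sum, and the lower bound for $\delta$.
$$\begin{array}{c|cccc|c|c}
 & \sum\varepsilon_d & 1/(Q-1) & \Sigma_1 & \Sigma_2 & \text{sum} & \delta\\ \hline
p=2 & 0.14 & 0.34 & 0.22 & 0.40 & 1.10 & 1.18\\
p=3 & 0.49 & 0.13 & 0.22 & 0.40 & 1.24 & 1.50\\
p\ge 5 & 0.28 & 0.05 & 0.22 & 0.14 & 0.69 & 0.93
\end{array}$$
In every case we obtain
\begin{equation}\label{Saving}
b_e\le\left(1-\frac{0.08}{e}\right)Q^e\qquad(2\le e\le\mu).
\end{equation}
This completes the induction, and \eqref{Product} gives $f_A(n)<\prod_pp^{\mu e_p}=n^\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Cubefree}]
Every group of cubefree order is an A-group, so the first assertion follows from Theorem~\ref{Bound}.

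Suppose that $f(n)\ge cn^2$ for some $c>0$ and infinitely many cubefree $n$. As $f(n)<n$ for squarefree $n>1$, we may assume that $\mu(n)=2$. Put $\theta_p=b_{e_p}(p)/p^{2e_p}$. Then every $\theta_p$ is less than $1$, and $\prod_{p\mid n}\theta_p\ge c$ by \eqref{Product}. So the number of primes with $\theta_p\le 0.96$ is bounded independently of $n$. By \eqref{Saving}, these include all the primes with $e_p=2$.

Let $e_p=1$. The number $h_1$ divides $(p-1)^2$. If it is a proper divisor then $\theta_p\le 0.96$ by \eqref{b1}. Otherwise $p-1$ is a product of distinct primes $\ell$ with $e_\ell=2$, which leaves boundedly many possibilities for $p$. Hence $n$ has a bounded number of prime divisors.

Passing to a subsequence, we may assume that $n$ has a prime divisor $p$ tending to infinity, while the set of smaller prime divisors of $n$ is fixed. For $p\ge 5$ all the prime divisors of $p^2-1$ are smaller than $p$, so $h_1$ and $h_2$ are bounded. By Lemma~\ref{Primitive} and \eqref{Induced}, so are $R_1$ and $R_2$. Together with Lemma~\ref{NonAbelian}, this shows that $b_{e_p}(p)$ is bounded. Then $\theta_p\to 0$, a contradiction.
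\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sharp}]
Fix $\mu\ge 1$. By Theorem~\ref{Bound}, it suffices to find arbitrarily large $n$ with $\mu(n)=\mu$ for which there are at least $n^{\mu-o(1)}$ metabelian A-groups of order $n$. As in the squarefree case \cite{EMM}, we look for many small primes congruent to $1$ modulo a common squarefree number.

Let $x\to\infty$ through the integers and put $L=\log x$. Consider the pairs of integers $(a,m)$ with $1\le a\le L^2$, $x<m\le 2x$ and $am+1$ prime. The Siegel--Walfisz Theorem \cite[Chapter 22]{Dav} implies that the number of primes up to $y$ congruent to $1$ modulo $a$ is $(1+o(1))y/(\varphi(a)\log y)$, uniformly for $a\le(\log y)^2$. So each $a$ occurs in at least $(1+o(1))x/L$ pairs, and there are at least $(1+o(1))xL$ pairs in total.

If $m/\rad(m)>L^4$ then $m$ is divisible by a powerful number greater than $L^4$. The sum of the reciprocals of the powerful numbers greater than $y$ is $O(y^{-1/2})$. So there are $O(x/L^2)$ such integers $m$, and they occur in $O(x)$ pairs. Consequently some $m$ with $\rad(m)\ge x/L^4$ occurs in at least $k=\lfloor L/2\rfloor$ pairs.

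Put $r=\rad(m)$. We have found distinct primes $p_1,\dots,p_k$ congruent to $1$ modulo $r$, with
$$x/L^4\le r\le 2x\quad\text{and}\quad x<p_i\le 3xL^2.$$
Let $n=(rp_1\cdots p_k)^\mu$ and $H=C_r^\mu$. Then $\mu(n)=\mu$ and $\log n=(1+o(1))\mu kL$.

There are $r^\mu$ homomorphisms $H\to\F_{p_i}^*$, so there are at least $r^{\mu^2}/\mu!$ non-isomorphic $\F_{p_i}H$-modules $V_i$ of dimension $\mu$. Each choice of $(V_1,\dots,V_k)$ gives a metabelian A-group $(V_1\times\dots\times V_k)\rtimes H$ of order $n$. The $V_i$ are normal Sylow subgroups. So if two choices give isomorphic groups then an automorphism of $H$ transforms one choice into the other. As $|\Aut(H)|\le r^{\mu^2}$, we obtain at least $r^{\mu^2(k-1)}/(\mu!)^k$ isomorphism classes. The logarithm of this number is
$$(1+o(1))\mu^2kL=(\mu+o(1))\log n,$$
as required.
\end{proof}

\end{document}
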